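\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\db}{\partial_{\bar z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Area}{Area}

\title[]{Dirac operators with Atiyah--Patodi--Singer boundary conditions in planar
domains. Optimal isoperimetric inequalities for all eigenvalues.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the isoperimetric problem for every eigenvalue of the Dirac operator with
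Atiyah--Patodi--Singer boundary conditions in smooth bounded domains of $\R^2$. If the
positive eigenvalues are counted in Kramers pairs, the $k$-th one satisfies
$E_k(\Omega)^2|\Omega|>4\pi k$, whatever the topology of $\Omega$, and the constant is
optimal for each $k$. In particular the Faber--Krahn inequality fails for this operator,
and we show that the disk is not even a local minimizer in the $C^1$ topology. The main
step is to prove that the Dirac spectrum of any metric on the two-sphere is a limit of
spectra of simply connected planar domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and known results}
A Dirac operator admits no Dirichlet realization, and two families of boundary conditions
are commonly used instead. The first consists of local conditions, such as the infinite
mass condition. The second consists of spectral conditions, whose prototype was introduced
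by Atiyah, Patodi and Singer \cite{APS}.

For the infinite mass condition in simply connected planar domains, the isoperimetric
problem for the principal eigenvalue is now understood. An area bound was proved in
\cite{BFSV}, see also \cite{Raulot}. The optimality of the disk was conjectured in
\cite{ABLO} and proved by Ammari and Qiu \cite{AQ}. Higher eigenvalues were studied
numerically in \cite{ABK}.

Less is known for the Atiyah--Patodi--Singer (APS) condition. The Friedrich type
estimates of \cite{HMZ,HMR} give nothing in a flat domain. The conformal method behind
\cite{Raulot} does not apply as it stands, because the APS condition depends on the arc
length of the boundary and is not conformally covariant.

Let $\Omega\subset\R^2\simeq\C$ be a bounded domain with $C^\infty$ boundary. We orient
$\partial\Omega$ so that $\Omega$ lies on the left, and denote by $s$ the arc length and
by $\kappa$ the signed curvature. The Dirac operator of the boundary is
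\[
 A:=\begin{pmatrix}-\rmi\partial_s+\frac\kappa2&0\\0&\rmi\partial_s+\frac\kappa2\end{pmatrix},
\]
and the Dirac operator with APS boundary conditions in $L^2(\Omega,\C^2)$ is
\begin{gather*}
 D^\Omega:=\begin{pmatrix}0&-2\rmi\partial_z\\-2\rmi\db&0\end{pmatrix},\\
 \dom(D^\Omega):=\{\psi\in H^1(\Omega,\C^2):\mathbf 1_{(0,\infty)}(A)\,\psi|_{\partial\Omega}=0\}.
\end{gather*}
This operator is self-adjoint and invertible. Its spectrum is discrete and symmetric, and
all multiplicities are even (see Proposition~\ref{prop:var}). We list its positive
eigenvalues as
\[
 0<E_1(\Omega)\le E_2(\Omega)\le\cdots,
\]
where an eigenvalue of multiplicity $2m$ is repeated $m$ times.

\begin{rem}\label{rem:disk}
In the unit disk $\D$, the regular solutions of the eigenvalue equation with angular
momentum $m\in\Z$ have components proportional to $J_m(Er)e^{\rmi m\theta}$ and
$J_{m+1}(Er)e^{\rmi(m+1)\theta}$. The boundary condition reads $J_m(E)=0$ if $m\ge0$ and
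$J_{m+1}(E)=0$ if $m\le-1$. Hence $E_1(\D)=j_{0,1}$, the first positive zero of $J_0$,
and $E_1(\D)^2|\D|\simeq18.17$.
\end{rem}

We shall see that $E_1(\Omega)^2$ never exceeds the first Dirichlet eigenvalue of
$\Omega$, and by Remark~\ref{rem:disk} the two coincide for the disk. A Faber--Krahn
inequality for $D^\Omega$ would thus strengthen the classical one. This leads to the
following problem, for which we know of no earlier result.

\begin{prob}\label{prob}
Does the disk minimize $E_1(\Omega)$ among domains of given area? More generally, what is
the infimum of $E_k(\Omega)^2|\Omega|$?
\end{prob}

Our first main result answers both questions.

\begin{thm}\label{thm:ineq}
Let $k\ge1$. For every bounded $C^\infty$ domain $\Omega\subset\R^2$ there holds
\[
 E_k(\Omega)^2\,|\Omega|>4\pi k.
\]
The constant is optimal: there are simply connected $C^\infty$ domains $\Omega_n$ such
that $E_k(\Omega_n)^2|\Omega_n|\to4\pi k$.
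\end{thm}

So no smooth domain is optimal for any $k$, and the infimum $4\pi\simeq12.57$ for $k=1$
lies well below the value for the disk.

The constant $4\pi k$ comes from closed surfaces. For a metric $g$ on the sphere $\Sp$,
let $E_k(\Sp,g)$ be the positive Dirac eigenvalues, again counted in pairs. The inequality
$E_k(\Sp,g)^2\Area(g)\ge4\pi k$ is due to B\"ar \cite{Bar} for $k=1$ and to Martynyuk
\cite{Mar} for all $k$; see \cite{KMP} for this optimization problem. Our second main
result says that flat domains and spheres have the same spectra, up to closure.

\begin{thm}\label{thm:univ}
\begin{enumerate}
\item For every bounded $C^\infty$ domain $\Omega\subset\R^2$ there are smooth metrics
$g_n$ on $\Sp$ such that $\Area(g_n)\to|\Omega|$ and $E_k(\Sp,g_n)\to E_k(\Omega)$ for
all $k\geq1$.
\item For every smooth metric $g$ on $\Sp$ there are bounded simply connected $C^\infty$
domains $\Omega_n\subset\R^2$ such that $|\Omega_n|\to\Area(g)$ and
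$E_k(\Omega_n)\to E_k(\Sp,g)$ for all $k\geq1$.
\end{enumerate}
\end{thm}

The domains in Point (2) are far from round. However, the Faber--Krahn inequality already
fails near the disk.

\begin{thm}\label{thm:local}
For every $\delta>0$ there is a smooth $2\pi$-periodic function $\rho$ with
$\|\rho\|_{C^1}<\delta$ such that $\Omega=\{re^{\rmi\theta}:0\le r<1+\rho(\theta)\}$
satisfies $E_1(\Omega)^2|\Omega|<E_1(\D)^2|\D|$.
\end{thm}

Let us describe the mechanism. As in \cite{ABLO}, we eliminate the second component of the
spinor, study the scalar form $4\int_\Omega|\db u|^2$ and transplant it by a conformal
map. The APS condition then says that $u$ extends holomorphically to a disk glued along
each boundary component by arc length. This is a conformal version of the cylindrical end
of \cite{APS}. The glued surface is a sphere, which gives the lower bound. In the other
direction, small oscillations of the boundary barely change the domain, but they change
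its arc length at will. They can therefore produce any gluing, and in particular they can
assemble a curved sphere from flat pieces.

\begin{rem}
Similar phenomena are known for Steklov eigenvalues. The Hersch--Payne--Schiffer bounds are
sharp for every index \cite{GP}, perforated domains reproduce Laplace eigenvalues
\cite{GKL}, and oscillating boundaries reproduce boundary densities \cite{BN}. The
oscillations that we use are the corrugations of Nash and Kuiper \cite{Nash,Kuiper}, and
they play the same role as those of Bucur and Nahon \cite{BN}.
\end{rem}

Finally, let us say what is quoted and what is left open. The inequality on the sphere is
quoted from \cite{Bar,Mar}, and it is used only for the lower bound in
Theorem~\ref{thm:ineq}. The optimality of the constants and Theorems~\ref{thm:univ} and
\ref{thm:local} do not depend on it. Our constructions do not preserve convexity, and we
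do not know whether the disk minimizes $E_1$ among convex domains of given area.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts on weighted Cauchy transforms, on the sphere and
on conformal welding. In Section~\ref{sec:var} we express the eigenvalues of $D^\Omega$
through a weighted Cauchy transform. The strict lower bound is proved in
Section~\ref{sec:lower}. In Section~\ref{sec:approx} we approximate arbitrary weights by
planar domains and prove Theorem~\ref{thm:univ}. Section~\ref{sec:FK} completes the proof
of Theorem~\ref{thm:ineq} and contains the proof of Theorem~\ref{thm:local}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Cauchy transforms}
The Cauchy transform is
\[
 (\cC g)(z):=\frac1\pi\int_\C\frac{g(w)}{z-w}\,dw,
\]
where $dw$ is the Lebesgue measure. We use the following classical facts, see
\cite[Chap.~4]{AIM}. The operator $\cC$ is bounded from $L^{4/3}(\C)$ to $L^4(\C)$. If
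$g\in L^2(\C)$ has compact support, then $\cC g\in H^1_{loc}(\C)$ and
\begin{equation}\label{eq:beurling}
 \db\cC g=g,\qquad\|\partial_z\cC g\|_{L^2(\C)}=\|g\|_{L^2(\C)}.
\end{equation}
By Liouville's theorem, $\cC g$ is the only solution of $\db U=g$ that tends to $0$ at
infinity.

\begin{defin}
A \emph{weight} is a non-negative function $V\in L^2(\C)$. We set
\[
 T_V:=\tfrac12V^{1/2}\,\cC\,V^{1/2}\quad\text{in }L^2(\C),
\]
and denote by $s_1(V)\ge s_2(V)\ge\cdots$ its singular values.
\end{defin}

\begin{lem}\label{lem:cont}
The operator $T_V$ is compact. If $V_n\to V$ in $L^2(\C)$, then
$\sup_j|s_j(V_n)-s_j(V)|\to0$.
\end{lem}

\begin{proof}
H\"older's inequality gives $\|a\,\cC\,b\|\le C\|a\|_{L^4}\|b\|_{L^4}$ for multiplication
operators $a$ and $b$. Since $\|V_n^{1/2}-V^{1/2}\|_{L^4}^2\le\|V_n-V\|_{L^2}$, the map
$V\mapsto T_V$ is continuous in operator norm. The second claim follows from
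$|s_j(V_n)-s_j(V)|\le\|T_{V_n}-T_V\|$. If $V$ is bounded with compact support, $T_V$ is
compact by Rellich's theorem, and such weights are dense.
\end{proof}

\subsection{Dirac eigenvalues of the sphere}\label{sub:sphere}
By uniformization, a smooth metric $g$ on $\Sp$ is isometric to a metric $V^2|dz|^2$ on
$\widehat\C=\C\cup\{\infty\}$, and $\Area(g)=\|V\|_{L^2}^2$. A spinor of positive
chirality has the form $U\sqrt{dz}$, with $zU$ smooth at infinity. Its squared norm is
$\int V|U|^2$. By conformal covariance, the squared norm of its image under the Dirac
operator is $\int V^{-1}|2\db U|^2$. As $U=\cC(\db U)$, the inverse of the chiral Dirac
operator is $T_V$, up to unitary maps. Therefore
\begin{equation}\label{eq:sphere}
 E_k(\Sp,g)^{-1}=s_{2k-1}(V)=s_{2k}(V).
\end{equation}
For the round weight $V_0:=2/(1+|z|^2)$ we have $\|V_0\|_{L^2}^2=4\pi$ and $s_2(V_0)=1$.

The weights $\varphi+\varepsilon V_0$, with $0\le\varphi\in C_0^\infty(\C)$ and
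$\varepsilon>0$, come from smooth metrics. Hence the weights of smooth metrics are dense
in the set of all weights.

\begin{thm}[B\"ar \cite{Bar} for $k=1$, Martynyuk {\cite[Thm.~1.1]{Mar}}]
Let $g$ be a smooth metric on $\Sp$, and let $\lambda$ be its $2k$-th positive Dirac
eigenvalue, counted with complex multiplicity. Then $\lambda^2\Area(g)\ge4\pi k$.
\end{thm}

By \eqref{eq:sphere}, Lemma~\ref{lem:cont} and density, every weight satisfies
\begin{equation}\label{eq:BM}
 4\pi k\,s_{2k}(V)^2\le\|V\|_{L^2}^2.
\end{equation}

\subsection{Conformal welding}
Set $\T:=\R/2\pi\Z$ and $\D^*:=\widehat\C\setminus\overline\D$. A \emph{parametrization}
of $\partial\Omega$ is a family $\gamma=(\gamma_0,\dots,\gamma_h)$ of orientation
preserving diffeomorphisms from $\T$ onto the components of $\partial\Omega$, where
$\gamma_0$ describes the outer component.

\begin{lem}\label{lem:weld}
Let $\gamma$ be a parametrization of $\partial\Omega$. There are a bounded $C^\infty$
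domain $G$, a conformal map $F$ from $G$ onto $\Omega$, and conformal maps
$f_0,\dots,f_h$ from $\D^*$ onto the components of $\widehat\C\setminus\overline G$, with
the following properties. All these maps extend to diffeomorphisms of the closures,
$f_0(\infty)=\infty$, and
\begin{equation}\label{eq:weld}
 F\big(f_l(e^{\rmi t})\big)=\gamma_l(t),\qquad t\in\T,\quad 0\le l\le h.
\end{equation}
Moreover, $F'$ has a holomorphic square root in $G$.
\end{lem}

\begin{proof}
For a smooth Jordan domain in $\widehat\C$, this is the smooth conformal welding theorem
(see \cite{Kir,SM}), combined with the boundary smoothness of the Riemann map. In general
we weld one component at a time. At each stage we apply the theorem to the Jordan domain
that is bounded by the current image of this component and contains the current image of
$\Omega$. That Jordan domain also contains the disks already glued, so they are carried
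along conformally. A final M\"obius map gives $f_0(\infty)=\infty$.

By \eqref{eq:weld}, $\gamma_l'=(F'\circ f_l)\,f_l'\,\rmi e^{\rmi t}$. Along $\T$, the
winding numbers of $\gamma_l'$ and $f_l'$ are $1$ and $0$ if $l=0$, and they are $-1$ and
$-2$ if $l\ge1$. So $F'$ has winding number zero along each component of $\partial G$, and
it has a holomorphic logarithm.
\end{proof}

We call $(G,F,f_l)$ a \emph{welding} of $(\Omega,\gamma)$, and we call
$V:=|F'|\mathbf 1_G$ its weight. Note that $\|V\|_{L^2}^2=|\Omega|$. The image of a
welding under a map $w\mapsto aw+b$ is again a welding.

\section{Variational characterization of the eigenvalues}\label{sec:var}

It is useful to allow any parametrization in the boundary condition. Since $\gamma_l'$ has
winding number $\pm1$, a smooth square root $\sqrt{\gamma_l'}$ is $2\pi$-antiperiodic. For
$u\in H^1(\Omega)$, the functions
\[
 \widehat u_l(t):=u(\gamma_l(t))\sqrt{\gamma_l'(t)}
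\]
thus expand in the modes $e^{\rmi jt}$, $j\in\Z+\frac12$. We set
\[
 X_\gamma:=\{u\in H^1(\Omega):\text{each $\widehat u_l$ contains only modes with }j<0\}.
\]
Let $D^{\Omega,\gamma}$ act like $D^\Omega$ on the domain
$\{(u,v)^\top:u\in X_\gamma,\ \overline v\in X_\gamma\}$.

If $\mathbf t$ is the unit tangent, then
$-\rmi\partial_s(u\sqrt{\mathbf t})=\sqrt{\mathbf t}\,(-\rmi\partial_s+\frac\kappa2)u$.
The second entry of $A$ is the complex conjugate of the first. Consequently,
\[
 D^{\Omega,\gamma}=D^\Omega\quad\text{whenever each $\gamma_l$ has constant speed.}
\]

\begin{prop}\label{prop:var}
The operator $D^{\Omega,\gamma}$ is self-adjoint and has a compact inverse. Its spectrum
is symmetric and all multiplicities are even. Let $E_k(\Omega,\gamma)$ be its positive
eigenvalues, counted in pairs, and let $V$ be the weight of a welding of
$(\Omega,\gamma)$. Then
\begin{equation}\label{eq:sing}
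 E_k(\Omega,\gamma)^{-1}=s_{2k-1}(V)=s_{2k}(V),
\end{equation}
and
\begin{equation}\label{eq:min}
 E_1(\Omega,\gamma)^2=\min_{u\in X_\gamma\setminus\{0\}}
 \frac{4\int_\Omega|\db u|^2}{\int_\Omega|u|^2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} For $u\in H^1(\Omega)$, set $U:=(u\circ F)\sqrt{F'}\in H^1(G)$. We claim
that $u\in X_\gamma$ if and only if $U$ extends to a function in $H^1_{loc}(\C)$ that is
holomorphic outside $\overline G$ and tends to $0$ at infinity.

The derivative $f_l'$ has a holomorphic square root in $\D^*$. At infinity this root is
non-zero if $l=0$, and it has a simple zero if $l\ge1$. By \eqref{eq:weld},
\[
 \widehat u_l(t)=\pm e^{\rmi\pi/4}e^{\rmi t/2}\,
 \big((U\circ f_l)\sqrt{f_l'}\,\big)(e^{\rmi t}).
\]
So $\widehat u_l$ contains only negative modes if and only if the $H^{1/2}$ function
$(U\circ f_l)\sqrt{f_l'}$ contains only the modes $e^{\rmi nt}$ with $n\le-1$.
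Equivalently, it is the trace of a function that is holomorphic in $\D^*$, is $H^1$ near
the circle, and vanishes at infinity. Dividing by $\sqrt{f_l'}$ and composing with
$f_l^{-1}$ proves the claim.

\emph{Step 2.} By Step 1, $u\in X_\gamma$ if and only if $U=(\cC g)|_G$ for some
$g\in L^2(G)$, and in that case $g=\db U$. The maps
\[
 \mathcal Iu:=V^{1/2}\sqrt{F'}\,(u\circ F),\qquad
 \mathcal Jw:=V^{1/2}\,\overline{\sqrt{F'}}\,(w\circ F)
\]
are unitary from $L^2(\Omega)$ onto $L^2(G)$. The chain rule gives
$2\db U=V^{1/2}\mathcal J(2\db u)$. Hence $Q:=-2\rmi\db$ is a bijection from $X_\gamma$
onto $L^2(\Omega)$, and
\[
 \mathcal Iu=T_V\,\mathcal J(2\db u),\qquad u\in X_\gamma.
\]
Thus $Q^{-1}$ is compact, and its singular values are the numbers $s_j(V)$.

\emph{Step 3.} Let $Q':=-2\rmi\partial_z$ on $\{v:\overline v\in X_\gamma\}$. By complex
conjugation, $Q'$ is also onto. For $u,\overline v\in X_\gamma$, Green's formula yields
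\[
 \langle Qu,v\rangle-\langle u,Q'v\rangle=-\int_{\partial\Omega}u\overline v\,dz
 =-\sum_l\int_0^{2\pi}\widehat u_l\,\widehat{(\overline v)}_l\,dt=0,
\]
because both factors contain only negative modes. So $Q'\subset Q^*$. As $Q'$ is onto and
$Q^*$ is injective, $Q'=Q^*$. Therefore
\[
 D^{\Omega,\gamma}=\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix}
\]
is self-adjoint, with eigenvalues $\pm s_j(V)^{-1}$. The antiunitary map
$(u,v)^\top\mapsto(\overline v,-\overline u)^\top$ commutes with $D^{\Omega,\gamma}$ and
has square $-1$, so all multiplicities are even. This proves \eqref{eq:sing}. Formula
\eqref{eq:min} is the min-max principle for $Q^*Q$.
\end{proof}

Since $H_0^1(\Omega)\subset X_\gamma$ and $4\int|\db u|^2=\int|\nabla u|^2$ on
$H_0^1(\Omega)$, formula \eqref{eq:min} gives the comparison with the first Dirichlet
eigenvalue stated in the introduction.

\section{Geometric lower bounds on the eigenvalues}\label{sec:lower}

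We now prove the inequality in Theorem~\ref{thm:ineq}. The argument works for every
parametrization.

\begin{prop}\label{prop:lower}
For all $\Omega$, $\gamma$ and $k\ge1$ there holds $E_k(\Omega,\gamma)^2|\Omega|>4\pi k$.
\end{prop}

\begin{proof}
Let $V$ be the weight of a welding and set $s:=s_{2k}(V)>0$. By \eqref{eq:BM} and
\eqref{eq:sing}, we only have to exclude equality. Fix a disk $B$ whose closure is
disjoint from $\overline G$, and set $V_\varepsilon:=V+\varepsilon\mathbf 1_B$. Then
$\|V_\varepsilon\|_{L^2}^2=\|V\|_{L^2}^2+\varepsilon^2|B|$. We will show that
\begin{equation}\label{eq:gain}
 s_{2k}(V_\varepsilon)\ge s+c\,\varepsilon
\end{equation}
for some $c>0$ and all small $\varepsilon>0$. If equality held in \eqref{eq:BM} for $V$,
then \eqref{eq:BM} would fail for $V_\varepsilon$, so \eqref{eq:gain} concludes the proof.

\emph{Step 1.} Set
\[
 K:=\frac12\begin{pmatrix}0&\cC\\\cC^*&0\end{pmatrix}.
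\]
The positive eigenvalues of the self-adjoint operator $V^{1/2}KV^{1/2}$ are the
$s_j:=s_j(V)$. Choose orthonormal eigenvectors $\varphi_1,\dots,\varphi_{2k}$ for
$s_1,\dots,s_{2k}$, and set $\psi_j:=s_j^{-1}KV^{1/2}\varphi_j\in L^4(\C,\C^2)$. Then
\[
 V^{1/2}\psi_j=\varphi_j,\qquad KV\psi_j=s_j\psi_j.
\]

\emph{Step 2.} Let $\psi=(\xi,\eta)^\top\neq0$ be a linear combination of those $\psi_j$
for which $s_j=s$. Then $\psi\in W^{1,4}_{loc}(\C)$ and
\[
 2s\,\db\xi=V\eta,\qquad 2s\,\partial_z\eta=-V\xi.
\]
So $w:=(\xi,\overline\eta)$ solves a real-linear system $\db w=Mw$ with bounded $M$. By
Carleman's similarity principle \cite[Thm.~2.2]{FHS}, a non-trivial solution of such a
system in a connected open set has isolated zeros. In particular $\int_B|\psi|^2>0$.

\emph{Step 3.} For $a\in\C^{2k}$ and $\psi=\sum_ja_j\psi_j$, we expand
\[
 \langle KV_\varepsilon\psi,V_\varepsilon\psi\rangle-s\int V_\varepsilon|\psi|^2
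 =q_0(a)+\varepsilon q_1(a)+O(\varepsilon^2)|a|^2,
\]
where
\[
 q_0(a)=\sum_j(s_j-s)|a_j|^2,\qquad
 q_1(a)=2\operatorname{Re}\int_B\langle KV\psi,\psi\rangle-s\int_B|\psi|^2.
\]
The form $q_0$ is non-negative. On its kernel, $q_1(a)=s\int_B|\psi|^2$ is positive
definite by Step 2. Hence $Nq_0+q_1$ is positive definite for large $N$, and the left-hand
side above is at least $c'\varepsilon|a|^2$ for small $\varepsilon$, with $c'>0$. Moreover
$|a|^2\le\int V_\varepsilon|\psi|^2\le C|a|^2$. The min-max principle for
$V_\varepsilon^{1/2}KV_\varepsilon^{1/2}$, applied to the $2k$-dimensional space of the
functions $V_\varepsilon^{1/2}\psi$, gives \eqref{eq:gain}.
\end{proof}

\section{Approximation of weights by planar domains}\label{sec:approx}

In this section all domains are bounded, simply connected and $C^\infty$. We say that
$(\Omega_n,\gamma_n)$ \emph{converges spectrally} to a weight $W$ if
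\[
 \big||\Omega_n|-\|W\|_{L^2}^2\big|
 +\sup_{k\ge1}\big|E_k(\Omega_n,\gamma_n)^{-1}-s_{2k}(W)\big|\longrightarrow0.
\]
When no parametrization is mentioned, it has constant speed. Our aim is the following
result.

\begin{thm}\label{thm:approx}
For every weight $W$ there are domains $\Omega_n$ that converge spectrally to $W$.
\end{thm}

\subsection{A convergence criterion}
For an orientation preserving map $\Psi$, we write $\mu_\Psi:=\db\Psi/\partial_z\Psi$ for
its complex dilatation and $J_\Psi$ for its Jacobian.

\begin{lem}\label{lem:crit}
Let $G_n$ be domains contained in a fixed disk, and let $g_n$ map $\D^*$ conformally onto
$\widehat\C\setminus\overline{G_n}$, with $g_n(\infty)=\infty$. Let
$\Psi_n:\overline{G_n}\to\overline{\Omega_n}$ be orientation preserving diffeomorphisms.
Assume that, for some $q<1$ and some weight $W$,
\[
 |\mu_{\Psi_n}|\le q,\qquad\big|\{\mu_{\Psi_n}\neq0\}\big|\to0,\qquad
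 W_n:=J_{\Psi_n}^{1/2}\mathbf 1_{G_n}\to W\ \text{ in }L^2(\C).
\]
Set $\gamma_n(t):=\Psi_n(g_n(e^{\rmi t}))$. Then $(\Omega_n,\gamma_n)$ converges
spectrally to $W$.
\end{lem}

\begin{proof}
Let $(\widetilde G_n,F_n,f_n)$ be a welding of $(\Omega_n,\gamma_n)$, with weight $V_n$.
Define
\[
 \Phi_n:=F_n^{-1}\circ\Psi_n\ \text{ on }\overline{G_n},\qquad
 \Phi_n:=f_n\circ g_n^{-1}\ \text{ on }\C\setminus G_n.
\]
The two definitions agree on $\partial G_n$ by \eqref{eq:weld}. So $\Phi_n$ is a locally
bi-Lipschitz homeomorphism of $\C$, with dilatation $\mu_n:=\mu_{\Psi_n}\mathbf 1_{G_n}$.
After an affine change of the welding, $\Phi_n(z)=z+O(1/z)$ at infinity. Hence
$\Phi_n=z+\cC\omega_n$, where $\omega_n:=\db\Phi_n$.

We have $\omega_n=\mu_n+\mu_n(\partial_z\Phi_n-1)$. By \eqref{eq:beurling},
\[
 \|\partial_z\Phi_n-1\|_{L^2}=\|\omega_n\|_{L^2}\le\frac{\|\mu_n\|_{L^2}}{1-q}
 \longrightarrow0.
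\]
The supports of the $\omega_n$ lie in a fixed disk, so also $\Phi_n-z\to0$ in $L^4(\C)$.
In particular $\Phi_n-z\to0$ and $J_{\Phi_n}\to1$ in measure.

The operators $\mathcal U_n\varphi:=(\varphi\circ\Phi_n)J_{\Phi_n}^{1/2}$ are unitary in
$L^2(\C)$. If $\varphi$ is continuous with compact support, then
$\mathcal U_n\varphi\to\varphi$ in measure and the norms are equal, so the convergence
holds in $L^2(\C)$. By density, $\mathcal U_n\to1$ strongly.

Finally, $F_n\circ\Phi_n=\Psi_n$ on $G_n$ gives $\mathcal U_nV_n=W_n$. Therefore
\[
 \|V_n-W\|_{L^2}=\|W_n-\mathcal U_nW\|_{L^2}
 \le\|W_n-W\|_{L^2}+\|W-\mathcal U_nW\|_{L^2}\longrightarrow0.
\]
We conclude by Lemma~\ref{lem:cont} and Proposition~\ref{prop:var}.
\end{proof}

\subsection{Corrugation of the boundary}
The next proposition turns an arbitrary parametrization into the arc length of a nearby
domain.

\begin{prop}\label{prop:corr}
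Let $\gamma$ be a parametrization of $\partial\Omega$, and let $\nu(t)$ be the outward
unit normal at $\gamma(t)$. Fix $L>\max|\gamma'|$ and define $a(t)>0$ by
\begin{equation}\label{eq:amp}
 \frac1{2\pi}\int_0^{2\pi}\sqrt{|\gamma'(t)|^2+a(t)^2\cos^2\tau}\;d\tau=L.
\end{equation}
For large $n$, the curve
\[
 \beta_n(t):=\gamma(t)+n^{-1}a(t)\sin(nt)\,\nu(t)
\]
bounds a domain $\Omega_n$. These domains converge spectrally to the weight of any welding
of $(\Omega,\gamma)$.
\end{prop}

\begin{proof}
\emph{Step 1.} The left-hand side of \eqref{eq:amp} increases from $|\gamma'(t)|$ to
$+\infty$ as $a$ runs through $(0,\infty)$, and its derivative in $a$ is positive. So $a$
is well defined and smooth. Let $w(t,\tau)$ be the integrand in \eqref{eq:amp}. Since
$\beta_n'=\gamma'+a\cos(nt)\nu+O(1/n)$, we have $|\beta_n'(t)|=w(t,nt)+O(1/n)$. The
function $w-L$ is smooth and has mean zero in $\tau$, so an integration by parts gives
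\[
 \ell_n(t):=\int_0^t|\beta_n'|=Lt+O(1/n),\qquad t\in[0,2\pi].
\]
Let $\sigma_n$ be the inverse of $2\pi\ell_n/\ell_n(2\pi)$. It defines a diffeomorphism of
$\T$ such that
\[
 \sigma_n(t)=t+O(1/n),\qquad C^{-1}\le\sigma_n'\le C,
\]
and $\beta_n\circ\sigma_n$ has constant speed.

\emph{Step 2.} Near $\partial\Omega$ we use the coordinates
$(t,r)\mapsto\gamma(t)+r\nu(t)$. Choose $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$,
$\chi(0)=1$ and $\|\chi'\|_\infty\|a\|_\infty\le\frac12$. Set
\begin{align*}
 P_n(t,r)&:=\big(t+\chi(nr)(\sigma_n(t)-t),\ r\big),\\
 R_n(t,r)&:=\big(t,\ r+n^{-1}\chi(nr)\,a(t)\sin(nt)\big).
\end{align*}
Both differentials are triangular and bounded uniformly in $n$. Their non-trivial diagonal
entries are
\[
 1-\chi+\chi\sigma_n'\ge\min(1,C^{-1}),\qquad 1+\chi'a\sin(nt)\ge\tfrac12.
\]
Each map fixes one coordinate, is strictly increasing in the other, and equals the
identity outside a collar of width $O(1/n)$. So for large $n$, the map
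$\Theta_n:=R_n\circ P_n$ extends by the identity to a diffeomorphism of $\C$. The
differentials of $\Theta_n$ and of its inverse are bounded uniformly in $n$. By
construction $\Theta_n\circ\gamma=\beta_n\circ\sigma_n$, and $\Omega_n=\Theta_n(\Omega)$.

\emph{Step 3.} Let $(G,F,f_0)$ be a welding of $(\Omega,\gamma)$. We apply
Lemma~\ref{lem:crit} with $G_n=G$, $g_n=f_0$ and $\Psi_n=\Theta_n\circ F$. The dilatations
are bounded by some $q<1$, and the Jacobians are uniformly bounded. Moreover $\Psi_n=F$
outside a set of measure $O(1/n)$. So the hypotheses hold with $W=|F'|\mathbf 1_G$. The
resulting parametrization is $\Theta_n\circ\gamma$, which has constant speed.
\end{proof}

\subsection{Proof of the approximation theorems}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\mathcal W$ be the set of weights for which the conclusion holds. By a diagonal
argument and Lemma~\ref{lem:cont}, $\mathcal W$ is closed in $L^2(\C)$. By a second
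diagonal argument and Propositions~\ref{prop:var} and \ref{prop:corr}, $\mathcal W$
contains every spectral limit of pairs $(\Omega_n,\gamma_n)$ with arbitrary
parametrizations.

\emph{Step 1.} Consider the weights
\begin{equation}\label{eq:step}
 W=\sum_{j=1}^Nc_j\mathbf 1_{B_j},\qquad c_j>0,
\end{equation}
where the $B_j$ are disjoint closed disks. They are dense in the set of all weights.
Indeed, if $\varphi\ge0$ is continuous with compact support, Vitali's theorem covers
$\{\varphi>0\}$, up to a set of small measure, by finitely many small disjoint closed
disks. So it suffices to treat \eqref{eq:step}.

\emph{Step 2.} We build a diffeomorphism $\Psi$ of $\C$ that is a similarity of ratio
$c_j$ on each $B_j$. Take disjoint open disks $B_j'\supset B_j$, concentric with the
$B_j$, and a number $\Lambda>\max_jc_j$. In each disk $\Lambda B_j'$, choose a radial
diffeomorphism that is the identity near the boundary and is the homothety of ratio
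$c_j/\Lambda$ on $\Lambda B_j$. Extend these maps by the identity, and let $\Psi$ be
$z\mapsto\Lambda z$ followed by the resulting map.

\emph{Step 3.} Join the disks $B_j$ in a chain by $N-1$ disjoint smooth arcs that meet the
disks only at their endpoints. We obtain a continuum $Y$ with connected complement and
with $|Y|=\sum_j|B_j|$. The level curves of the Riemann map of $\widehat\C\setminus Y$
bound smooth Jordan domains $G_n$ that decrease to $Y$. Hence
$|G_n\setminus\bigcup_jB_j|\to0$.

Apply Lemma~\ref{lem:crit} with $\Psi_n=\Psi|_{\overline{G_n}}$. On $\overline{G_1}$, the
Jacobian of $\Psi$ is bounded and $|\mu_\Psi|\le q<1$. On $B_j$ we have $\mu_\Psi=0$ and
$J_\Psi^{1/2}=c_j$. So the hypotheses hold, and $(\Psi(G_n),\gamma_n)$ converges
spectrally to $W$. Thus $W\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
For Point (1), let $V$ be the weight of a welding of $\Omega$ with a constant speed
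parametrization. Approximate $V$ in $L^2(\C)$ by weights of smooth metrics, as in
\S\ref{sub:sphere}, and use Lemma~\ref{lem:cont}, \eqref{eq:sphere} and \eqref{eq:sing}.
For Point (2), apply Theorem~\ref{thm:approx} to the weight of $g$ and use
\eqref{eq:sphere}.
\end{proof}

\section{About the Faber--Krahn inequality}\label{sec:FK}

\subsection{Optimality of the constants}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
The strict inequality is Proposition~\ref{prop:lower}. To prove optimality, fix $k\ge1$
and $\varepsilon\in(0,1)$. By Lemma~\ref{lem:cont}, the truncated round weight
$V_R:=V_0\mathbf 1_{\{|z|<R\}}$ satisfies $s_2(V_R)>1-\varepsilon$ for large $R$. For
$d>2R$, set
\[
 W_d:=\sum_{j=1}^kV_R(\cdot-jd),\qquad\text{so that}\quad\|W_d\|_{L^2}^2\le4\pi k.
\]
Decompose $T_{W_d}$ according to the $k$ disjoint supports. Each diagonal block is
unitarily equivalent to $T_{V_R}$. Each off-diagonal block has Hilbert--Schmidt norm at
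most $\|V_R\|_{L^1}/(2\pi(d-2R))$. Hence $s_{2k}(W_d)>1-\varepsilon$ for large $d$. By
Theorem~\ref{thm:approx}, there is a simply connected $C^\infty$ domain $\Omega$ with
\[
 E_k(\Omega)^2|\Omega|<\frac{4\pi k}{(1-\varepsilon)^2}.
\]
Letting $\varepsilon\to0$ concludes the proof.
\end{proof}

\subsection{Instability of the disk}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For small $\varepsilon>0$, parametrize $\partial\D$ by
\[
 \gamma(t):=e^{\rmi\theta(t)},\qquad\theta(t):=t+\varepsilon\sin2t.
\]

\emph{Step 1.} We show that $E_1(\D,\gamma)<j_{0,1}$. The function
$u_0(z):=J_0(j_{0,1}|z|)$ belongs to $H_0^1(\D)\subset X_\gamma$, and its quotient in
\eqref{eq:min} equals $j_{0,1}^2$. Assume that $u_0$ is a minimizer. Then it is an
eigenfunction of $Q^*Q$, so $Qu_0\in\dom(Q^*)$. As $u_0$ is real, this means that
$\partial_zu_0\in X_\gamma$.

On $\partial\D$, the function $\partial_zu_0$ is a non-zero multiple of $\overline z$.
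Therefore $\sqrt{\theta'}\,e^{-\rmi\theta/2}$ contains only negative modes. The square of
its conjugate is $\theta'e^{\rmi\theta}=-\rmi\gamma'$, which must then contain only
positive modes. But
\[
 \gamma(t)=\sum_{m\in\Z}J_m(\varepsilon)\,e^{\rmi(2m+1)t},
\]
and the coefficient $J_{-1}(\varepsilon)$ of $e^{-\rmi t}$ is non-zero. This is a
contradiction.

\emph{Step 2.} Apply Proposition~\ref{prop:corr} with $L=1+3\varepsilon$. By Step 1 and
Remark~\ref{rem:disk},
\[
 E_1(\Omega_n)^2|\Omega_n|\longrightarrow\pi E_1(\D,\gamma)^2<E_1(\D)^2|\D|.
\]
The boundary of $\Omega_n$ is the polar graph of $1+\rho_n$, where
$\rho_n(\theta(t))=n^{-1}a(t)\sin(nt)$. Hence
\[
 \limsup_{n\to\infty}\|\rho_n\|_{C^1}\le\frac{\|a\|_\infty}{1-2\varepsilon}.
\]
Since $L-|\gamma'|\le5\varepsilon$, equation \eqref{eq:amp} shows that
$\|a\|_\infty\to0$ as $\varepsilon\to0$. It remains to choose $\varepsilon$ small and then
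$n$ large.
\end{proof}

\end{document}
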